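\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hfour}{\ensuremath{(\mathrm{H4})}}
\newcommand{\Hn}[1]{\ensuremath{(\mathrm{H4})_{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{theoremi}{Theorem}
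\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Generic vector space endomorphisms:\\ When does the model companion exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be a model-complete theory with a $\varnothing$-definable infinite vector space $\VV$ over a field $K$. Chini studied the theories $T^C_\theta$ that add an endomorphism $\theta$ of $\VV$ subject to constraints $C$, and showed that they have model companions if $T$ satisfies a definability condition \Hfour{}. We determine for which $C$ the converse holds. It holds for every $T$, unless $K$ is infinite and $C$ prescribes an irreducible minimal polynomial, or $\theta$ is a scalar. If algebraic closure in $T$ has the exchange property, then only the scalars are exceptions. This proves Chini's trichotomy conjecture for o-minimal $T$. More generally, for a $K$-algebra $R$ other than a finite-dimensional division algebra, the theory of $R$-module structures on $\VV$ has a model companion if and only if $R$ is left coherent and $T$ satisfies \Hfour{}. For infinite $K$ the exceptions do occur, and we classify them: the classes of division algebras that have a model companion over some $T$ without \Hfour{} are exactly the non-empty classes of bounded dimension that are closed under subalgebras.
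\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the existence problem for the model companions studied by Chini in \cite{Chi25, Chi26a, Chi26b, Chi26c}. A generic expansion of a theory usually exists only if some notion of largeness is definable in families. For a generic predicate, the relevant condition is the elimination of $\exists^\infty$ \cite{CP98}. Our goal is to find the condition for a generic endomorphism of a vector space.

We first recall what is known. Let $T$ be a model-complete $L$-theory with a $\varnothing$-definable infinite $K$-vector space $\VV$. Following d'Elb\'ee's work on multiplicative endomorphisms of fields \cite{dEl25}, Chini considers
$$
T^C_\theta := T \cup \{\text{``$\theta$ is an endomorphism of $\VV$ that satisfies $C$''}\},
$$
where the \emph{kernel configuration} $C$ prescribes equalities between kernels of polynomials in $\theta$; see Example \ref{ex:linear}. We call $C$ \emph{irreducible} if it says $f[\theta]=0$ for an irreducible $f\in K[X]$, and \emph{trivial} if in addition $\deg(f)=1$. A subset of $\VV^n$ is \emph{free} if it is not covered by finitely many affine hyperplanes. Condition \Hfour{}, which comes from \cite{dEl21}, asks that freeness be definable in every $L$-definable family. It implies that each $T^C_\theta$ has a model companion (Theorem 3.39 in \cite{Chi25}). The same is true for the theory $T_V$ that adds a predicate for a subspace of $\VV$ (\cite{dEl21}, and Corollary 5.3 in \cite{Chi26a}).

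Only partial converses were known. A weak one for expansions by a reduct is recorded in Section 1 of \cite{dEl21}. For non-trivial $C$, the existence of the model companion forces $T$ to eliminate $\exists^\infty x\in\VV$, and this gives \Hfour{} if linear and algebraic independence over models agree (Theorem 3.6 and Corollary 3.7 in \cite{Chi26a}). In the introduction of \cite{Chi26c}, Chini conjectures that \Hfour{} is necessary whenever $T$ is an o-minimal expansion of the theory of ordered groups. This is the missing part of a trichotomy predicted in \cite{Chi25}. Using work of Block Gorman \cite{Blo23}, he proves it when $K=\QQ$ and $\VV$ is an open interval with continuous operations.

Our first result contains this conjecture. For most $C$, it needs no assumption on $T$.

\begin{theoremi}[Corollary \ref{cor:endo}]\label{thm:A}
Let $C$ be a non-trivial kernel configuration. Suppose that $C$ is not irreducible, or that $K$ is finite, or that $\acl_L$ has the exchange property in all models of $T$. Then $T^C_\theta$ has a model companion if and only if $T$ satisfies \Hfour{}.

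For every $T$, the theory $T_V$ has a model companion if and only if $T$ satisfies \Hfour{}.
\end{theoremi}

\noindent The proofs apply to arbitrary linear structure on $\VV$. Given a $K$-algebra $R$, let $T_R$ be the theory that extends the vector space structure of $\VV$ to a left $R$-module structure. Eklof and Sabbagh \cite{ES71} showed that the pure theory of $R$-modules has a model companion exactly when $R$ is left coherent. We obtain the corresponding statement over any base theory.

\begin{theoremi}[Corollary \ref{cor:modules}]\label{thm:B}
Let $R$ be a $K$-algebra that is not a finite-dimensional division algebra. Then $T_R$ has a model companion if and only if $R$ is left coherent and $T$ satisfies \Hfour{}.
\end{theoremi}

\noindent An irreducible $C$ corresponds to the field $R=K[X]/(f)$, so both theorems leave out the same kind of case. There the converse is false, and we can describe every way in which it fails. Let $\Dd(T)$ be the class of finite-dimensional division algebras $D$ over $K$ for which $T_D$ has a model companion. Under \Hfour{}, it contains all of them.

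\begin{theoremi}[Theorem \ref{thm:spectrum}]\label{thm:C}
Let $K$ be infinite. A class $\Dd$ of finite-dimensional division algebras equals $\Dd(T)$ for some $T$ that fails \Hfour{} if and only if $\Dd$ is non-empty, its members have bounded dimension, and every algebra that embeds into a member of $\Dd$ belongs to $\Dd$.
\end{theoremi}

\noindent For example, with $K=\QQ$ there is a complete theory $T$ over which the constraint $\theta^2=2$ has a model companion and the constraint $\theta^2=3$ has none.

Section \ref{sec:ec} describes the existentially closed models. Apart from the fact that $\VV$ need not be a sort, this description is an instance of the interpolative fusions of Kruckman, Tran, and Walsberg \cite{KTW21}, and we include a short direct proof. The new work lies in Sections \ref{sec:nec} and \ref{sec:spectrum}. In the former, we show that in an existentially closed model the cosets of one definable subspace detect freeness. For a division algebra this works only in boundedly many variables. We get past the bound, assuming exchange, by reducing to curve-like sets and then using an invariant mean and a dimension count. In the latter, we build non-free sets with a free limit, using so many hyperplanes that finite $D$-linear configurations cannot distinguish the sets from their limit.

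\section{Preliminary Results}

\subsection{The setting}

Fix a field $K$, a consistent model-complete $L$-theory $T$, and $L$-formulas that define an infinite $K$-vector space $\VV$ in each $\mm\models T$. We do not assume that $T$ is complete. As in \cite{Chi26a}, we treat vectors as single elements and write $\VV'$ for the space of $\mm'$. For us, ``definable'' allows parameters. Algebras are non-zero associative unital $K$-algebras, and modules are left modules. Linear notions refer to $K$ unless we say otherwise. For $\lambda\in K^n$ and $x\in\VV^n$, put $\lambda\cdot x:=\sum_i\lambda_ix_i$.

\begin{definition}
A \textbf{hyperplane} is a set $\{x\in\VV^n:\lambda\cdot x=c\}$ with $\lambda\in K^n\setminus\{0\}$ and $c\in\VV$. A subset of $\VV^n$ is \textbf{free} if no finite union of hyperplanes contains it. The theory $T$ satisfies \Hn{n} if for every $L$-formula $\psi(x;w)$, with $x$ a tuple of at most $n$ vector variables, there is an $L$-formula $\sigma_\psi(w)$ such that in all models of $T$
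$$
\mm\models\sigma_\psi(b)\quad\Longleftrightarrow\quad\psi(\VV;b)\text{ is free.}
$$
It satisfies \Hfour{} if it satisfies \Hn{n} for all $n$.
\end{definition}

\noindent By compactness, a definable set is free if and only if, in some elementary extension, it contains a tuple that is linearly independent over $\VV$. So this is the condition \Hfour{} of \cite{Chi26a}, and \Hn{1} is the elimination of $\exists^\infty x\in\VV$. The freeness of $\psi(\VV;b)$ is always expressed by a partial $L$-type in $b$, with one formula for each finite list of coefficient vectors $\lambda$.

\begin{observation}\label{obs:fubini}
Let $Y\subseteq\VV^m\times\VV^n$. If the set of $u\in\VV^m$ with free fibre $Y_u$ is free, then $Y$ is free. In particular, products of free sets are free.
\end{observation}
\begin{proof}
Given finitely many hyperplanes, choose $u$ with free fibre outside those that involve only the first $m$ variables. Then choose an element of $Y_u$ that avoids the others.
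\end{proof}

\begin{lemma}\label{lem:descent}
Let $T'\supseteq T$ be a theory in a larger language such that every model of $T$ embeds into the $L$-reduct of a model of $T'$. If a formula of the larger language expresses the freeness of $\psi(\VV;w)$ in all models of $T'$, then $\sigma_\psi$ exists.
\end{lemma}
\begin{proof}
By compactness, the partial type expressing freeness is equivalent modulo $T'$ to a finite part of itself. Embeddings between models of $T$ are elementary, so the equivalence holds modulo $T$.
\end{proof}

\noindent Recall that an inductive theory has a model companion if and only if its existentially closed models form an elementary class, and that the companion is then the theory of this class.

\begin{lemma}\label{lem:class}
Let $\mathcal E$ be a class of existentially closed models of an inductive theory $U$. If $\mathcal E$ is closed under ultraproducts and every model of $U$ embeds into a member of $\mathcal E$, then $U$ has a model companion.
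\end{lemma}
\begin{proof}
Every model of $\Th(\mathcal E)$ embeds elementarily into a member of $\mathcal E$, and is therefore an existentially closed model of $U$. By Robinson's test, $\Th(\mathcal E)$ is model-complete.
\end{proof}

\begin{fact}\label{fact:classical}
We will use the following classical results.
\begin{enumerate}[(i)]
\item A group is not a finite union of cosets of subgroups of infinite index \cite{Neu54}.
\item Let $B\subseteq B_1,B_2$ be small algebraically closed subsets of a monster model. Then some automorphism $\tau$ fixes $B$ pointwise and satisfies $\tau(B_1)\cap B_2=B$ (Proposition 1.5 in \cite{Adl09}).
\item If a solvable group acts on a non-empty set, then the bounded real functions on that set have an invariant mean, that is, an invariant positive linear functional $m$ with $m(1)=1$ \cite{Pat88}.
\item Let $Z_1,\dots,Z_k$ be finite subsets of a vector space over a division ring. If, for each $l$, any $l$ of them span a space of dimension at least $l$, then there are linearly independent $z_1\in Z_1,\dots,z_k\in Z_k$ \cite{Rad42}.
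\end{enumerate}
\end{fact}

\subsection{Linear theories}

\begin{definition}
Let $L_S$ consist of the language of $K$-vector spaces and new relation symbols. An inductive $L_S$-theory $S$ is \textbf{linear} if the following hold:
\begin{enumerate}[(i)]
\item every $W\models S$ is a vector space, and each new $n$-ary symbol names a subspace of $W^n$;
\item $S$ has a non-zero model, and the direct sum of two models is a model.
\end{enumerate}
We let $T_S$ be $T$ together with axioms saying that the new relations live on $\VV$ and turn it into a model of $S$.
\end{definition}

\noindent Since $S$ is inductive, its models are also closed under infinite direct sums. Since $T$ is model-complete, $T_S$ is inductive. We identify linear maps with their graphs, which affects neither embeddings nor existential closedness.

\begin{example}\label{ex:linear}
The following theories have the form $T_S$.
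\begin{enumerate}[(i)]
\item $T_V$, where $S$ is the theory of a vector space with a subspace.
\item $T_R$, where $S$ is the theory of modules over an algebra $R$.
\item $T^C_\theta$; see Definitions 2.6 and 2.7 in \cite{Chi26a}. If $C$ is \emph{algebraic}, then $S$ says $f[\theta]=0$ for a fixed non-constant monic $f\in K[X]$, so $T^C_\theta$ is just $T_{K[X]/(f)}$. If $C$ is \emph{transcendental}, then it assigns some $C(f)\in\NN\cup\{\infty\}$ to each monic irreducible $f$, and $S$ says $\Ker(f^{C(f)}[\theta])=\Ker(f^{C(f)+1}[\theta])$ whenever $C(f)<\infty$.
\end{enumerate}
\end{example}

\noindent A \textbf{pp-subspace} of $W^n$ is a subset defined by a positive primitive formula without parameters. The next fact is the Baur--Monk theorem, in its version for abelian structures.

\begin{fact}[\cite{Bau76, Fis77}; see also \cite{Pre88}]\label{fact:BM}
Let $W$ be a vector space with predicates for subspaces of its powers. Modulo $\Th(W)$, every formula is a Boolean combination of pp-formulas. Among such structures, $\Th(W)$ is determined by the indices $[G:G\cap H]\in\NN\cup\{\infty\}$ of pairs of pp-subspaces.
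\end{fact}

\noindent For the rest of this section, suppose that the linear theory $S$ has a model companion $S^*$, and let $W\models S^*$. Direct sums give joint embedding, so $S^*$ is complete and $W\neq0$.

\begin{lemma}\label{lem:pp}
The following hold.
\begin{enumerate}[(i)]
\item If $H\subsetneq G$ are pp-subspaces of $W^n$, then $[G:H]$ is infinite.
\item A coset of a pp-subspace $G$ is free if and only if no $\lambda\in K^n\setminus\{0\}$ vanishes on $G$.
\item $S^*$ satisfies \Hfour{}.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), pick $g\in G\setminus H$ and an existential formula $\eta$ that defines the complement of $H$. Let $\iota_i\colon W\to W^{(\omega)}$ be the coordinate embeddings. For $i\neq j$, the map $\iota_i-\iota_j$ is an embedding too. Thus the tuples $\iota_i(g)$ satisfy the formula defining $G$, and their differences satisfy $\eta$. As $W$ is existentially closed, it contains arbitrarily large finite sets of tuples with these properties.

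By Fact \ref{fact:BM}, any formula in $(x;y)$ is a finite disjunction of formulas $\varphi_0\wedge\bigwedge_{i=1}^l\neg\varphi_i$, where each $\varphi_i$ is pp and implies $\varphi_0$. A non-empty instance of such a formula is a coset of $G:=\varphi_0(W;0)$ with finitely many cosets of proper pp-subspaces of $G$ removed. If some $\lambda\neq0$ vanishes on $G$, the instance lies in a hyperplane. Otherwise every hyperplane meets the coset of $G$ in at most one coset of a proper pp-subspace, so the instance is free by (i) and Fact \ref{fact:classical}(i). This proves (ii). It also proves (iii), because $G$ does not depend on the parameters and a finite union is free exactly when one of its members is.
\end{proof}

\begin{lemma}\label{lem:division}
Suppose that $0$ and $W$ are the only pp-subspaces of $W$. Then the endomorphisms of $W$ whose graph is a pp-subspace form a division algebra $D_S$, and $S^*$ is interdefinable with the theory of infinite $D_S$-vector spaces.
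\end{lemma}
\begin{proof}
The kernel and the image of such an endomorphism are pp-subspaces. So it is either zero or bijective with inverse in $D_S$. It remains to see that every pp-subspace $G\subseteq W^{n+1}$ is defined by $D_S$-linear equations. By induction, this holds for its projection $G'\subseteq W^n$. The fibre of $G$ over $0$ is $W$ or $0$. In the first case $G=G'\times W$. In the second, $G$ is the graph of a pp-definable map $h\colon G'\to W$. Gaussian elimination gives a projection $p$ of $W^n$ onto $G'$ with a matrix over $D_S$. Then $h\circ p$ has the form $x\mapsto\sum_i\alpha_ix_i$ with $\alpha_i\in D_S$.
\end{proof}

\begin{definition}
In the situation of Lemma \ref{lem:division}, put $\delta(S):=\dim_K D_S\in\NN\cup\{\infty\}$. If $W$ has a pp-subspace other than $0$ and $W$, put $\delta(S):=\infty$.
\end{definition}

\begin{example}\label{ex:delta}
We compute $\delta(S)$ for the theories of Example \ref{ex:linear}, assuming that $S^*$ exists.
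\begin{enumerate}[(i)]
\item In an existentially closed vector space with a subspace, the subspace is proper and non-zero. So $\delta(S)=\infty$.
\item The algebra $R$ acts faithfully on $W\oplus R$, and hence on $W$. If $\delta(S)<\infty$, then $R$ embeds into $D_S$, so it is a finite-dimensional division algebra. Conversely, if $R$ is a division algebra, then $D_S=R$ by Gaussian elimination.
\item If $C$ is transcendental, then $K[X]$ is a model of $S$, so $K[X]$ acts faithfully on $W$. Together with (ii), this shows that $\delta(S)=\infty$ unless $C$ is irreducible. If $C$ is irreducible and given by $f$, then $\delta(S)=\deg(f)$.
\end{enumerate}
\end{example}

\section{Existentially closed models}\label{sec:ec}

Throughout this section, $S$ is a linear theory.

\subsection{The characterization}

The first lemma plays the role of the Standard Construction in \cite{Chi25}.

\begin{lemma}\label{lem:transport}
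Let $\mm\models T$ and $W\models S$, and let $j$ be an injective linear map from a subspace of $W$ to $\VV$. Then some $\mm'\succ\mm$ expands to a model of $T_S$ in such a way that $j$ extends to an $L_S$-embedding $W\to\VV'$.
\end{lemma}
\begin{proof}
We may assume $W\neq0$. Take $\kappa>|L|+|K|+|M|+|W|$ and $\mm'\succ\mm$ with $|\VV'|=\kappa$. Regard $W$ as a summand of $W^{(\kappa)}\models S$. The domain and the image of $j$ have codimension $\kappa$ in $W^{(\kappa)}$ and $\VV'$, respectively. Extend $j$ to a linear isomorphism $W^{(\kappa)}\to\VV'$ and transport the structure along it.
\end{proof}

\noindent If $\mm$ is already a model of $T_S$, the $L_S$-structure $W$ extends $\VV$, and $j$ is the identity on $\VV$, then $\mm'$ extends $\mm$ as a model of $T_S$. Lemma \ref{lem:transport} also shows that Lemma \ref{lem:descent} applies to the model companion of $T_S$, whenever it exists.

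\begin{theorem}\label{thm:ec}
If $T_S$ has a model companion, then so does $S$. If $S$ has a model companion $S^*$, then the following hold.
\begin{enumerate}[(i)]
\item A model $\mm\models T_S$ is existentially closed if and only if $\VV\models S^*$ and, for all $n$, every free $L$-definable subset of $\VV^n$ meets every free $L_S$-definable subset of $\VV^n$.
\item If $T$ satisfies \Hfour{}, then $T_S$ has a model companion.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:transport}, the space $\VV$ of an existentially closed model of $T_S$ is an existentially closed model of $S$, and every model of $S$ embeds into such a space. The first assertion now follows from Lemma \ref{lem:class}.

For (i), let $\mm$ be existentially closed. We have just seen that $\VV\models S^*$. Let $Y$ be free and $L$-definable, and let $Z$ be free and $L_S$-definable. Choose $v\in Y$ in an elementary extension of the $L$-structure $\mm$, and $w\in Z$ in some $W\succ\VV$, both linearly independent over $\VV$. Apply Lemma \ref{lem:transport} to the linear map that fixes $\VV$ and sends $w$ to $v$. Both sets have existential definitions, and these now have a common solution in an extension of $\mm$. Hence $Y\cap Z\neq\varnothing$.

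Conversely, let $\mm$ satisfy the condition, and let $\mm'\supseteq\mm$ be an existentially closed model of $T_S$. Then $\mm\prec\mm'$ in $L$ and $\VV\prec\VV'$ in $L_S$. Take an existential sentence over $M$ that holds in $\mm'$. After naming the arguments of the new relation symbols by variables, we see that it follows from a sentence $\exists x\in\VV^n\,(\psi(x)\wedge\varphi(x))$ true in $\mm'$, where $\psi$ is an $L(M)$-formula and $\varphi$ is an $L_S(\VV)$-formula. Write a witness as $Bv+u$, with $B$ a matrix over $K$, $u\in\VV^n$, and $v$ linearly independent over $\VV$. Then $\psi(By+u)$ and $\varphi(By+u)$ define free sets, so they have a common solution in $\mm$.

Under \Hfour{}, the condition in (i) is first-order by Lemma \ref{lem:pp}(iii). This gives (ii).
\end{proof}

\subsection{Reducts}

\begin{corollary}\label{cor:reducts}
The following hold.
\begin{enumerate}[(i)]
\item Suppose that $S$ has a model companion and $\delta(S)<\infty$. Then $T_S$ has a model companion if and only if $T_{D_S}$ has one.
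\item Let $D'\subseteq D$ be division algebras. If $T_D$ has a model companion, then so does $T_{D'}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), Lemma \ref{lem:division} and Theorem \ref{thm:ec}(i) show that the two theories have the same existentially closed models, up to a fixed change of language. In (ii), the reduct of an existentially closed model of $T_D$ is an existentially closed model of $T_{D'}$, again by Theorem \ref{thm:ec}(i). Every model of $T_{D'}$ embeds into such a reduct, by Lemma \ref{lem:transport} with $W=D\otimes_{D'}\VV$ and $j(1\otimes v)=v$. Now apply Lemma \ref{lem:class}.
\end{proof}

\section{The necessity of (H4)}\label{sec:nec}

\subsection{Detecting freeness with cosets}

\begin{theorem}\label{thm:coset}
If $T_S$ has a model companion and $1\leq n<\delta(S)$, then $T$ satisfies \Hn{n}.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:ec}, $S^*$ exists, so $\delta(S)$ is defined. Work in a model of the companion of $T_S$.

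\begin{claim}
There are $k\geq1$ and a free pp-subspace $G\subseteq(\VV^n)^k$ with the following property. For all $\lambda_1,\dots,\lambda_k\in K^n\setminus\{0\}$, the surjection
$$
\Lambda\colon(\VV^n)^k\to\VV^k,\qquad(x_1,\dots,x_k)\mapsto(\lambda_1\cdot x_1,\dots,\lambda_k\cdot x_k)
$$
satisfies $\Lambda(G)\neq\VV^k$.
\end{claim}
\begin{proof}
If $\VV$ has a pp-subspace $H$ other than $0$ and $\VV$, take $k=1$ and $G=H^n$. This is free by Lemma \ref{lem:pp}(ii), and $\Lambda(G)=H$.

Otherwise put $k=n+1$, choose $K$-linearly independent $\alpha_1,\dots,\alpha_k\in D_S$, and set
$$
G:=\{(\alpha_1x,\dots,\alpha_kx):x\in\VV^n\}.
$$
By the independence of the $\alpha_j$, no non-zero linear form vanishes on $G$, so $G$ is free. Any $n+1$ elements $\lambda_j$ of $K^n$ satisfy a non-trivial relation $\sum_j s_j\lambda_j=0$ over $K$. Then every $y\in\Lambda(G)$ satisfies the non-trivial equation $\sum_j s_j\alpha_j^{-1}y_j=0$.
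\end{proof}

Since $S^*$ is complete, the same $k$ and the same pp-formula work in all models. We show that, for $L$-definable $Y\subseteq\VV^n$,
\begin{equation}\label{eq:test}
Y\text{ is free}\quad\Longleftrightarrow\quad Y^k+G=\VV^{nk}.
\end{equation}
If $Y$ is free, then so is $Y^k$, and it meets every coset of $G$ by Theorem \ref{thm:ec}(i). If $Y$ is covered by finitely many hyperplanes, then $Y^k$ is covered by finitely many fibres of maps $\Lambda$ as in the claim. Thus $Y^k+G$ is covered by finitely many cosets of proper pp-subspaces $\Lambda^{-1}(\Lambda(G))$. These do not cover $\VV^{nk}$, by Lemma \ref{lem:pp}(i) and Fact \ref{fact:classical}(i).

The right-hand side of (\ref{eq:test}) is first-order in the parameters of $Y$, so Lemma \ref{lem:descent} applies.
\end{proof}

\subsection{Reduction to thin sets}

When $\delta(S)$ is finite, we need to know where \Hfour{} can fail for the first time.

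\begin{definition}
Let $F\subseteq K^n\setminus\{0\}$ be finite. An $L$-formula $\psi(x;w)$ with $|x|=n$ is \textbf{$F$-thin} if there is $k\in\NN$ such that, in all models and for all $b$, every $\lambda\in F$ is at most $k$-to-one on $\psi(\VV;b)$. It is \textbf{thin} if this holds for $F=\{(1,0,\dots,0)\}$.
\end{definition}

\begin{lemma}\label{lem:thin}
Let $n\geq2$, let $F\subseteq K^n\setminus\{0\}$ be finite, and assume \Hn{n-1}. If $\sigma_\psi$ exists for every $F$-thin formula $\psi$, then \Hn{n} holds.
\end{lemma}
\begin{proof}
Let $\psi(x;w)$ be any formula with $|x|=n$, and suppose that $\psi(\VV;b)$ is free in $\mm$. Freeness is type-definable, so by compactness it suffices to find an $L$-formula $\chi(w)$ that holds of $b$ and implies the freeness of $\psi(\VV;w)$. In a monster model extending $\mm$, choose a solution $v$ of $\psi(x;b)$ that is linearly independent over $\VV$.

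Suppose first that $v$ lies in $\acl_L(M,\lambda\cdot v)$ for every $\lambda\in F$. Add to $\psi$ formulas witnessing this, with the bounds on their numbers of solutions built in. We obtain an $F$-thin formula $\psi'(x;ww')$ that implies $\psi(x;w)$, and $b'\in M$ such that $\psi'(v;bb')$ holds. Take $\chi(w):=\exists w'\,\sigma_{\psi'}(ww')$.

Otherwise, $v$ does not lie in $B:=\acl_L(M,\lambda\cdot v)$ for some $\lambda\in F$. Then $\{\nu\in K^n:\nu\cdot v\in B\}$ is a subspace of some dimension $m$ with $0<m<n$. After an invertible linear change of the variables $x$, we have $v=v'v''$, where $v'\in B^m$ and $v''$ is linearly independent over the vectors in $B$. Let $\nn\supseteq B$ be a small model. By Fact \ref{fact:classical}(ii), applied to $\acl_L(Bv'')$ and $N$, some conjugate of $v''$ over $B$ is linearly independent over $\VV^{\nn}$. Hence $\psi(v',x'';b)$ defines a free set. Using \Hn{n-1} twice, let $\chi(w)$ say that the set of $x'$ over which $\psi(x',x'';w)$ has a free fibre is free. The tuple $v'$ shows that $\chi(b)$ holds, and Observation \ref{obs:fubini} shows that $\chi$ implies freeness.
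\end{proof}

\noindent As a first application we recover a known fact; compare Theorem 5.2 in \cite{dEl21} and \cite{KTW21}.

\begin{corollary}\label{cor:finite}
If $K$ is finite, then \Hn{1} implies \Hfour{}.
\end{corollary}
\begin{proof}
Use induction on $n$, with $F=K^n\setminus\{0\}$. An instance of an $F$-thin formula is free exactly when it is infinite, that is, when its projection to the first coordinate is infinite.
\end{proof}

\subsection{Division algebras and the exchange property}

In this subsection, $D\neq K$ is a division algebra such that $T_D$ has a model companion. By Theorem \ref{thm:coset}, $T$ satisfies \Hn{1}. Fix $\alpha\in D\setminus K$. For $L$-definable $Y\subseteq\VV^n$ and $b\in\VV^n$ in a model of the companion, set
$$
Y[b]:=\{x\in Y:\alpha(x+b)\in Y\}.
$$
The graph of $x\mapsto\alpha(x+b)$ is free by Lemma \ref{lem:pp}(ii). If $Y$ is free, then this graph meets $(Y\setminus Y_0)\times Y$ for every finite $Y_0$. Therefore
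\begin{equation}\label{eq:infinite}
Y\text{ is free}\quad\Longrightarrow\quad Y[b]\text{ is infinite for all }b.
\end{equation}
For thin sets that are not free, we will find $b$ with a uniform bound on $|Y[b]|$.

\begin{lemma}\label{lem:two}
$T$ satisfies \Hn{2}.
\end{lemma}
\begin{proof}
Let $Y\subseteq\VV^2$ be $L$-definable and not free, and let the first projection be at most $k$-to-one on $Y$. We show that $|Y[b]|\leq k^2$ for some $b$. By (\ref{eq:infinite}), the condition ``$|Y[b]|>k^2$ for all $b$'' then expresses freeness for a thin formula with bound $k$, and Lemmas \ref{lem:descent} and \ref{lem:thin} finish the proof.

A hyperplane $x_1=c$ contains only finitely many elements of $Y$. So we can partition $Y$ into $L$-definable sets $Y_1,\dots,Y_l$, where $Y_i$ lies in a hyperplane $s_ix_1+x_2=c_i$. Let $e_i$ be the indicator function of the first projection of $Y_i$. Then $\sum_ie_i\leq k$.

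Take $b=(0,t)$, and suppose that $x\in Y_i$ and $y:=\alpha(x+b)\in Y_j$. Then
$$
s_jx_1+x_2=\alpha^{-1}c_j-t\qquad\text{and}\qquad s_iy_1+y_2=\alpha c_i+\alpha t .
$$
If $s_i=s_j$, then $t$ belongs to the finite set $B:=\{\alpha^{-1}c_j-c_i:i,j\leq l\}$. If $s_i\neq s_j$, then $x_1=f_{ij}(t)$ and $y_1=g_{ij}(\alpha t)$, where
$$
f_{ij}(t):=\frac{t+c_i-\alpha^{-1}c_j}{s_i-s_j},\qquad g_{ij}(t'):=\frac{t'+\alpha c_i-c_j}{s_i-s_j}.
$$
In particular, $i$, $j$, and $t$ then determine $x$. For $t\notin B$, we obtain $|Y[b]|\leq\Phi(t,\alpha t)$, with
$$
\Phi(t,t'):=\sum_{s_i\neq s_j}e_i(f_{ij}(t))\,e_j(g_{ij}(t')).
$$

The group $\VV\rtimes K^\times$ of affine bijections of $\VV$ is solvable. Let $m$ be an invariant mean for its action on $\VV$. Applying $m$ first in $t'$ and then in $t$ gives a mean on $\VV^2$, whose value on $\Phi$ is
$$
\sum_{s_i\neq s_j}m(e_i)\,m(e_j)\leq k^2 .
$$
Singletons are null for $m$ because $\VV$ is infinite, so hyperplanes in $\VV^2$ are null for the iterated mean. As $\Phi$ takes values in $\NN$, the $L$-definable set $Z:=\{(t,t'):\Phi(t,t')\leq k^2\}$ is not null, and is therefore free. So is $Z\setminus(B\times\VV)$. By Theorem \ref{thm:ec}(i), the latter set contains a pair $(t,\alpha t)$, and $b=(0,t)$ is as required.
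\end{proof}

\begin{theorem}\label{thm:exchange}
If $\acl_L$ has the exchange property in all models of $T$, then $T$ satisfies \Hfour{}.
\end{theorem}
\begin{proof}
We prove \Hn{n} by induction. By Lemma \ref{lem:two}, we may assume $n\geq3$. Let $\mm$ be a model of the companion, and let $Y\subseteq\VV^n$ be a non-free instance of a thin formula. By (\ref{eq:infinite}) and Lemmas \ref{lem:descent} and \ref{lem:thin}, it suffices to find $b$ with $Y[b]=\varnothing$. By model-completeness, we may look for $b$ in any existentially closed extension of $\mm$.

Write $\dim$ for the $\acl_L$-dimension, and let $e\geq1$ be the dimension of the definable set $\VV$. By additivity, if a tuple of $l$ vectors has dimension $le$ over $M$, then its image under a $K$-matrix of rank $r$ has dimension $re$ over $M$.

In a large elementary extension of the $L$-structure $\mm$, choose an $n$-tuple $b$ of vectors with $\dim(b/M)=ne$. Let $(u_i)_{i\in I}$ be a basis over $\VV$ of the space of vectors in $\acl_L(Mb)$. Choose vectors $(u'_i)_{i\in I}$ such that any $l$ of them have dimension $le$ over $Mb$. The $u_i$ and $u_i'$ together are linearly independent over $\VV$. Apply Lemma \ref{lem:transport} to $W=\VV\oplus\bigoplus_{i\in I}D\xi_i$, sending $\xi_i$ to $u_i$ and $\alpha\xi_i$ to $u'_i$. We obtain an existentially closed $\mm'\supseteq\mm$ in which $\alpha u_i=u'_i$ for all $i$.

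Suppose that $x\in Y[b]$ in $\mm'$, and put $y:=\alpha(x+b)$. Thinness gives $\dim(x/M)\leq e$ and $\dim(y/M)\leq e$. Since $Y$ is not free, $\lambda\cdot y=c$ for some $\lambda\neq0$ and $c\in\VV$. Hence
$$
\lambda\cdot b=\alpha^{-1}c-\lambda\cdot x .
$$
The vector $\lambda\cdot b$ has dimension $e$ over $M$ and is $L$-definable over $Mx$. It follows that $x$ lies in $\acl_L(Mb)$. We can thus write $x+b=c'+Bu$, with $c'\in\VV^n$, a finite subtuple $u$ of $(u_i)_{i\in I}$, and a $K$-matrix $B$. Then $y=\alpha c'+Bu'$, so $\dim(y/M)=\operatorname{rank}(B)\cdot e$. This forces $\operatorname{rank}(B)\leq1$, and therefore $\dim(x+b/M)\leq e$. But now
$$
ne=\dim(b/M)\leq\dim(x/M)+\dim(x+b/M)\leq2e,
$$
which contradicts $n\geq3$.
\end{proof}

\subsection{Consequences}

\begin{theorem}\label{thm:main}
Let $S$ be a linear theory with a model companion and $\delta(S)\geq2$. Suppose that $\delta(S)=\infty$, or that $K$ is finite, or that $\acl_L$ has the exchange property in all models of $T$. Then $T_S$ has a model companion if and only if $T$ satisfies \Hfour{}.
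\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{thm:ec}(ii). Necessity follows from Theorem \ref{thm:coset} if $\delta(S)=\infty$, and from Theorem \ref{thm:coset} and Corollary \ref{cor:finite} if $K$ is finite. In the remaining case, pass to $T_{D_S}$ by Corollary \ref{cor:reducts}(i) and use Theorem \ref{thm:exchange}.
\end{proof}

\begin{corollary}\label{cor:endo}
Theorem \ref{thm:A} holds.
\end{corollary}
\begin{proof}
The sufficiency of \Hfour{} is Theorem 3.39 in \cite{Chi25} and Corollary 5.3 in \cite{Chi26a}. If $T^C_\theta$ or $T_V$ has a model companion, then so does the underlying linear theory, by Theorem \ref{thm:ec}. Now use Example \ref{ex:delta} and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:modules}
Theorem \ref{thm:B} holds.
\end{corollary}
\begin{proof}
The theory of $R$-modules has a model companion if and only if $R$ is left coherent, that is, every finitely generated left ideal is finitely presented \cite{ES71}. Combine this with Theorem \ref{thm:ec}, Example \ref{ex:delta}(ii), and Theorem \ref{thm:main}.
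\end{proof}

\noindent For instance, the theory of real closed fields with $\VV$ the positive multiplicative group satisfies \Hfour{} (Example 2.25 in \cite{Chi26a}). Taking $R=\QQ[X_1,\dots,X_m]$, we see that it has a model companion when expanded by $m$ commuting endomorphisms of that group.

O-minimal theories have the exchange property, so we also obtain the conjectured trichotomy.

\begin{corollary}
Let $T$ be a complete, model-complete, o-minimal expansion of the theory of ordered groups, and let $C$ be non-trivial. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $T$ is linear in the o-minimal sense, and $T^C_\theta$ has a distal model companion;
\item $T$ is non-linear and satisfies \Hfour{}, and $T^C_\theta$ has a model companion which has $\mathrm{TP}_2$ and $\mathrm{SOP}$ and is $\mathrm{NATP}$;
\item $T$ fails \Hfour{}, and $T^C_\theta$ has no model companion.
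\end{enumerate}
\end{corollary}
\begin{proof}
Everything except the non-existence in (iii) is part of the first theorem in the introduction of \cite{Chi26c}. The non-existence follows from Theorem \ref{thm:A}.
\end{proof}

\section{Model companions without (H4)}\label{sec:spectrum}

\subsection{The Statement}

Recall that $\Dd(T)$ is the class of finite-dimensional division algebras $D$ such that $T_D$ has a model companion. Suppose that $T$ fails \Hfour{}. By the results above, $T_S$ then has a model companion if and only if $S$ has one, $\delta(S)<\infty$, and $D_S\in\Dd(T)$. If $K$ is finite, $\Dd(T)$ consists of the copies of $K$. So the following theorem completes the list of possible behaviours.

\begin{theorem}\label{thm:spectrum}
Let $K$ be infinite, and let $\Dd$ be a class of finite-dimensional division algebras. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Dd=\Dd(T)$ for some model-complete $T$ that fails \Hfour{};
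\item $\Dd$ is non-empty, its members have bounded dimension, and every algebra that embeds into a member of $\Dd$ belongs to $\Dd$.
\end{enumerate}
In (i), one can take $T$ to be complete and $\VV$ to be the whole universe.
\end{theorem}

\noindent The implication from (i) to (ii) follows from $K\in\Dd(T)$, Theorem \ref{thm:coset}, and Corollary \ref{cor:reducts}(ii). We now prove the other one.

\subsection{The construction}

Fix $\Dd$ as in (ii), and a bound $d$ for the dimensions of its members. Let $\Aa$ be a set of representatives for the isomorphism types of finite-dimensional algebras outside $\Dd$. It is non-empty, as $K\times K\notin\Dd$, and it is countable if $K$ is. No member of $\Aa$ embeds into a member of $\Dd$. For $A\in\Aa$, put $n_A:=3d\cdot\dim_KA$ and identify $K^{n_A}$ with the free module $A^{3d}$. Thus $\alpha\lambda\in K^{n_A}$ is defined for $\alpha\in A$ and $\lambda\in K^{n_A}$.

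The coefficients of our hyperplanes will come from the following sets $\Omega_r$.

\begin{lemma}\label{lem:scales}
There are chains $\{0,1\}\subseteq K_0\subseteq K_1\subseteq\cdots$ with union $K$ and $\{0\}=\Omega_0\subseteq\Omega_1\subseteq\cdots$ such that:
\begin{enumerate}[(i)]
\item $\Omega_r$ is a finite subset of $K_r$;
\item $K_r$ is finite if $K$ is countable, and a subfield otherwise;
\item for every finite set $\mathcal P$ of polynomials $p(y,t)$ over $K$ in tuples of variables $y,t$, and every sufficiently large $r$, there is a tuple $g$ from $\Omega_{r+1}$ with the following property: if $p\in\mathcal P$, $c$ is a tuple from $K_r$, and $p(y,c)$ is not the zero polynomial, then $p(g,c)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K$ is countable, arrange $|K_{r+1}|>2^{|K_r|}$ and put $\Omega_r:=K_r$ for $r\geq1$. The product of the non-zero polynomials $p(y,c)$ has degree $O(|K_r|^{|t|})$. For large $r$ this is less than $|\Omega_{r+1}|$, so the product does not vanish on all of $\Omega_{r+1}^{|y|}$.

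If $K$ is uncountable, write a transcendence basis over the prime field as the union of a chain of sets $B_r$ with $|B_{r+1}\setminus B_r|=r+1$. Let $K_r$ be the relative algebraic closure of the subfield generated by $B_r$, and put $\Omega_r:=\{0\}\cup(B_r\setminus B_0)$. For large $r$, the coefficients of $\mathcal P$ lie in $K_r$, and we can take $g$ algebraically independent over $K_r$.
\end{proof}

We consider vector spaces with constants $a_r$ for $r\in\NN$ and, for each $A\in\Aa$, an $n_A$-ary relation $P^A$ and a $(1+n_A)$-ary relation $Y^A$.

\begin{definition}
A \textbf{point} of \textbf{colour} $A$ is an element of $P^A$. Points of different colours count as distinct. The \textbf{level} of a point $x$ of colour $A$ is the least $r$ such that $\lambda\cdot x=0$ for some non-zero $\lambda\in\Omega_{r+1}^{n_A}$. It is $\infty$ if there is no such $r$.

A \textbf{form} is a non-empty sequence $\mu=((A_1,\mu_1),\dots,(A_k,\mu_k))$ with $A_j\in\Aa$ and $\mu_j\in K^{n_{A_j}}\setminus\{0\}$. If $K$ is uncountable, let $\Ff_r$ be the set of all forms with coefficients in $K_r$. If $K$ is countable, choose finite sets $\Ff_0\subseteq\Ff_1\subseteq\cdots$ that exhaust all forms, such that $\Ff_r$ has coefficients in $K_r$ and is closed under non-empty subsequences.

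For $\mu\in\Ff_r$, a tuple $\bar x=(x_1,\dots,x_k)$ is \textbf{$(r,\mu)$-admissible} if the $x_j$ are pairwise distinct points of level at least $r$ and $x_j$ has colour $A_j$. We then put $\mu\cdot\bar x:=\sum_j\mu_j\cdot x_j$.
\end{definition}

\begin{definition}
Add a unary predicate $Q_{r,\mu}$ for each $r$ and $\mu\in\Ff_r$. The theory $U$ consists of the vector space axioms and the following:
\begin{enumerate}[label=(U\arabic*)]
\item If $(a,x)\in Y^A$, then $x\in P^A$. If moreover $a=a_r$, then $x$ has level at most $r$.
\item If $x\in P^A$ has level $r<\infty$, then there are $\lambda\in\Omega_{r+1}^{n_A}$ and $\alpha\in A$ with $\lambda\cdot x=0$ and $(\alpha\lambda)\cdot x\neq0$.
\item If $\bar x$ and $\bar y$ are $(r,\mu)$-admissible and $\mu\cdot\bar x=\mu\cdot\bar y$, then they consist of the same points.
\item $Q_{r,\mu}(v)$ holds if and only if $v=\mu\cdot\bar x$ for some $(r,\mu)$-admissible $\bar x$.
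\end{enumerate}
For $D\in\Dd$, let $U_D$ be $U$ together with function symbols and axioms for a $D$-vector space structure extending the given one. Thus $U_K=U$.
\end{definition}

\noindent In (U2) it suffices to let $\alpha$ range over a basis of $A$. So (U1)--(U3) are universal, and $U_D$ is inductive. The role of (U2) is to prevent a model companion for $A$. The role of (U3) and (U4) is to keep points of high level independent, also over substructures. Naming the sets obtained by quantifying over an independent predicate is a device familiar from $H$-structures \cite{BV16}.

Let $M\models U_D$. By an \textbf{extension} of $M$ we mean a model of $U_D$ that has $M$ as a substructure. A \textbf{weak extension} is any $D$-vector space $N\supseteq M$ with relations $P^A,Y^A$ that restrict to those of $M$. In it, we interpret the $Q_{r,\mu}$ by (U4). A tuple in some $P^A$ or $Y^A$ is \textbf{new} if not all of its entries lie in $M$. We call $N$ \textbf{finite} over $M$ if $N/M$ is finite-dimensional and there are only finitely many new tuples in all colours together.

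\begin{lemma}\label{lem:weak}
Let $N$ be a weak extension of $M\models U_D$.
\begin{enumerate}[(i)]
\item If $N$ satisfies (U1)--(U3), then it is an extension if and only if
\begin{equation}\tag{$*$}
\mu\cdot\bar x\notin M\quad\text{for every $(r,\mu)$-admissible $\bar x$ that contains a new point.}
\end{equation}
\item Fix $r$. Suppose that the entries of the new points of level at least $r$ give a family in $N/M$ that is linearly independent over a subfield of $K$ containing $K_r$. Then (U3) and $(*)$ hold for this $r$ and all $\mu\in\Ff_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(*)$ holds, then $Q_{r,\mu}^N\cap M=Q_{r,\mu}^M$. Conversely, assume this equality and let $\mu\cdot\bar x\in M$. Then $\mu\cdot\bar x=\mu\cdot\bar y$ for an admissible $\bar y$ in $M$, so $\bar x$ lies in $M$ by (U3). This proves (i).

In (ii), condition $(*)$ is immediate. If $\mu\cdot\bar x=\mu\cdot\bar y$, then independence shows that the same new points occur on both sides, with the same coefficients. Cancel them. After reordering what is left of $\bar y$, the remaining tuples are either empty or admissible in $M$ for one and the same subsequence of $\mu$. Now apply (U3) in $M$.
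\end{proof}

\begin{theorem}\label{thm:UD}
For every $D\in\Dd$, the theory $U_D$ has a model companion $U_D^*$.
\end{theorem}
\begin{proof}
Let $M\models U_D$, let $\varphi(z;y)$ be a conjunction of literals, and let $b\in M$. Suppose that $\varphi(c;b)$ holds in an extension $N$ of $M$. We will find a formula $\chi(y)$ without parameters such that $M\models\chi(b)$ and
\begin{equation}\label{eq:chi}
M_1\models U_D\text{ and }M_1\models\chi(b_1)\quad\Longrightarrow\quad\varphi(z;b_1)\text{ has a solution in an extension of }M_1.
\end{equation}
This suffices. Indeed, the existentially closed models are then axiomatized by $U_D$ and the sentences $\forall y\,(\chi(y)\to\exists z\,\varphi(z;y))$ for all pairs $(\chi,\varphi)$ that satisfy (\ref{eq:chi}).

We may assume that $N$ is finite over $M$. To see this, keep only those new tuples that are required by the positive literals of $\varphi(c;b)$, including one witness for each positive literal involving some $Q_{r,\mu}$, and including the point $x$ for each $(a,x)\in Y^A$ that we keep. Then pass to the $D$-span of $M$, $c$, and these tuples. This preserves (U1)--(U3) and $(*)$. All relations can only shrink, so the negative literals also remain true.

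The main step is to remove the new points of infinite level by passing to a quotient. Let these points be $x_1,\dots,x_k$, with colours $A_1,\dots,A_k$, and let $z_j$ be the image of $x_j$ in $E:=N/M$. Every form belongs to some $\Ff_r$. So by $(*)$, the entries of $z_1,\dots,z_k$ are $K$-linearly independent. The entries of any $l$ of the $z_j$ therefore span a $D$-space of dimension at least $3l$. Modulo a $D$-subspace of dimension at most $2$, this dimension is still at least $l$. Fact \ref{fact:classical}(iv) gives:
\begin{itemize}
\item[$(\dagger)$] For every $D$-subspace $E_0\subseteq E$ of dimension at most $2$, we can choose one entry from each $z_j$ so that the chosen entries are $D$-linearly independent over $E_0$.
\end{itemize}

\begin{claim}\label{claim:alpha}
For each $j$, there are $\alpha_j\in A_j$ and $\lambda\in K^{n_{A_j}}$ such that $\lambda\cdot z_j$ and $(\alpha_j\lambda)\cdot z_j$ are $D$-linearly independent.
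\end{claim}
\begin{proof}
The $K$-linear map $\iota(\lambda):=\lambda\cdot z_j$ is injective. If the claim fails, then for all $\alpha\in A_j$ and $\lambda\neq0$ there is a unique $\beta(\alpha,\lambda)\in D$ with $\iota(\alpha\lambda)=\beta(\alpha,\lambda)\iota(\lambda)$. When $\iota(\lambda)$ and $\iota(\lambda')$ are $D$-independent, additivity gives
$$
\beta(\alpha,\lambda)=\beta(\alpha,\lambda+\lambda')=\beta(\alpha,\lambda').
$$
The image of $\iota$ spans a $D$-space of dimension at least $3$, so any two non-zero $\lambda,\lambda'$ can be compared in this way with a third. Hence $\beta$ depends only on $\alpha$, and $\iota(\alpha\lambda)=\beta(\alpha)\iota(\lambda)$ for all $\lambda$. It follows that $\beta\colon A_j\to D$ is a homomorphism of algebras. It is injective because $A_j^{3d}$ is a faithful module. This contradicts the choice of $\Aa$.
\end{proof}

\begin{claim}\label{claim:finite}
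We may assume that all new points of $N$ have finite level.
\end{claim}
\begin{proof}
Suppose that $k\geq1$. Let $w_1,\dots,w_m$ list, with repetitions, the entries of all new tuples, the values of all terms in $\varphi(c;b)$, and, for each new point $x$ of finite level, one non-zero vector $(\alpha\lambda)\cdot x$ as in (U2). Put
$$
\Sigma_r:=M+\Big\{\sum\nolimits_i(s_i-t_i)w_i:s_i,t_i\in K_r\Big\}.
$$
For $e\in E\setminus\{0\}$ and $j\leq k$, consider the following conditions on $\bar\lambda=(\lambda_1,\dots,\lambda_k)\in\prod_iK^{n_{A_i}}$:
\begin{itemize}
\item[$(a_e)$] $e,\ \lambda_1\cdot z_1,\dots,\lambda_k\cdot z_k$ are $D$-linearly independent;
\item[$(b_j)$] $(\alpha_j\lambda_j)\cdot z_j,\ \lambda_1\cdot z_1,\dots,\lambda_k\cdot z_k$ are $D$-linearly independent.
\end{itemize}
Each condition on its own has a solution. For $(a_e)$, use $(\dagger)$ with $E_0=De$. For $(b_j)$, take $\lambda_j$ from Claim \ref{claim:alpha}, and obtain the other $\lambda_i$ from $(\dagger)$ with $E_0$ spanned by $\lambda_j\cdot z_j$ and $(\alpha_j\lambda_j)\cdot z_j$.

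Fix $K$-bases of $D$ and $E$. A family in $E$ is $D$-independent exactly when its multiples by the basis of $D$ are $K$-independent. So each condition says that at least one of finitely many minors is non-zero, and these minors are polynomials over $K$ in $\bar\lambda$ and the coordinates of $e$. Substitute the image of $\sum_i(s_i-t_i)w_i$ for $e$, and apply Lemma \ref{lem:scales}(iii). For all large $r$, we obtain $\bar\lambda$ with entries in $\Omega_{r+1}$ that satisfies every $(b_j)$, and also $(a_e)$ for every non-zero $e$ in the image of $\Sigma_r$. Fix such $r$ and $\bar\lambda$, with $r$ larger than all finite levels of new points and all $s$ for which some $Q_{s,\mu}$ occurs in $\varphi$.

Let $I\subseteq N$ be the $D$-span of $\lambda_1\cdot x_1,\dots,\lambda_k\cdot x_k$. The conditions $(a_e)$ give $I\cap\Sigma_r\subseteq M$, and $(b_1)$ gives $I\cap M=0$. Together with $(b_j)$, we get
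\begin{equation}\label{eq:I}
I\cap\Sigma_r=\{0\}\qquad\text{and}\qquad(\alpha_j\lambda_j)\cdot x_j\notin I\quad\text{for all }j.
\end{equation}
Let $q\colon N\to N':=N/I$ be the quotient map, and interpret $P^A$ and $Y^A$ in $N'$ by their images. By (\ref{eq:I}), $q$ is injective on $M\cup\{w_1,\dots,w_m\}$. So $N'$ is a weak extension of $M$, finite over $M$, and $q$ induces a bijection on new tuples. Moreover, the literals of $\varphi$ that do not involve any $Q_{s,\mu}$ hold for $q(c)$.

For every point $x$ and every $\lambda$ with entries in $\Omega_r$, we have $\lambda\cdot x\in\Sigma_r$. By (\ref{eq:I}), a new point of finite level thus keeps its level, and it keeps its chosen witness for (U2). The point $q(x_j)$ has level exactly $r$, and $\lambda_j,\alpha_j$ witness (U2) for it. No level has increased, so (U1) holds as well.

It remains to check (U3), $(*)$, and the literals involving $Q_{s,\mu}$. For $s>r$, all $(s,\mu)$-admissible tuples of $N'$ lie in $M$, and there is nothing to prove. For $s\leq r$, the map $q$ is a bijection between the $(s,\mu)$-admissible tuples of $N$ and of $N'$. For such tuples $\bar x,\bar y$ in $N$, the vectors
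$$
\mu\cdot\bar x-\mu\cdot\bar y,\qquad\mu\cdot\bar x-u\quad(u\in M),\qquad\mu\cdot\bar x-w_i
$$
belong to $\Sigma_r$. By (\ref{eq:I}), each of them vanishes in $N'$ if and only if it vanishes in $N$. This transfers (U3), $(*)$, and the remaining literals, respectively. We can therefore replace $N$ and $c$ by $N'$ and $q(c)$.
\end{proof}

\begin{claim}
If $N$ is finite over $M$ and all new points have level at most $r<\infty$, then there is a formula $\chi$ that holds of $b$ and satisfies (\ref{eq:chi}).
\end{claim}
\begin{proof}
Write $N=M\oplus E$ as a $D$-vector space. Write the list consisting of $c$ and all new tuples as $u+e$, with $u$ from $M$ and $e$ from $E$. Given $M_1\models U_D$ and tuples $b_1,u_1$ in $M_1$, put $N_1:=M_1\oplus E$, and read off a tuple $c_1$ and new tuples for the relations $P^A,Y^A$ from $u_1+e$. Every new tuple has a non-zero $E$-component, so $N_1$ is a weak extension of $M_1$.

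A linear equation in $N_1$ splits into one in $M_1$ and one in $E$. A quantifier over $P^A$ or $Y^A$ in $N_1$ splits into a quantifier over the same relation in $M_1$ and finitely many cases for the new tuples. Hence each of the following is a first-order condition on $(b_1,u_1)$ in $M_1$:
\begin{enumerate}[(a)]
\item $N_1\models\varphi(c_1;b_1)$;
\item the listed new points are pairwise distinct, have the same levels as in $N$, and satisfy (U2);
\item every new $(a,x)\in Y^A$ has $x\in P^A$, and satisfies (U1) for the constants $a_0,\dots,a_r$;
\item if $K$ is countable, then (U3) and $(*)$ hold for the finitely many pairs $(s,\mu)$ with $s\leq r$ and $\mu\in\Ff_s$.
\end{enumerate}
Let $\chi(b_1)$ say that some $u_1$ satisfies (a)--(d). The tuple $u$ witnesses $M\models\chi(b)$.

We check that (a)--(d) make $N_1$ an extension of $M_1$. Let $s>r$. If $(a_s,x)\in Y^A$ is new, then $x$ is a new point, so its level is at most $r$ and (U1) holds. All $(s,\mu)$-admissible tuples lie in $M_1$, so (U3) and $(*)$ hold for them. This leaves (U3) and $(*)$ for $s\leq r$ and uncountable $K$. In that case, $(*)$ for $N$ says that the $E$-components of the entries of the new points of level at least $s$ are linearly independent over the field $K_s$. By (b), the same is true in $N_1$, and Lemma \ref{lem:weak}(ii) applies.
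\end{proof}

\noindent This completes the proof of Theorem \ref{thm:UD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Since $K\in\Dd$, the theory $U$ has a model companion $U^*$. Its models are non-zero, and hence infinite. Take a vector space with pairwise distinct $a_r$ and empty relations, extend it to a model of $U^*$, and let $T$ be the complete theory of that model. Then $T$ is model-complete. Let $\VV$ be the whole universe.

Let $D\in\Dd$. Every model of $U_D$ embeds into a model of $U_D\cup U^*$: embed its reduct into a model of $U^*$, and apply Lemma \ref{lem:transport} to the base theory $U^*$. So $U_D^*$ is also the model companion of the inductive theory $U_D\cup U^*$, and in particular it implies $U^*$. An embedding of a model of $T_D$ into a model of $U_D^*$ is therefore elementary in the language of $T$. It follows that $U_D^*\cup T$ is a model companion of $T_D$. Hence $\Dd\subseteq\Dd(T)$.

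Now let $A\in\Aa$, and write $Y_a:=\{x:(a,x)\in Y^A\}$. By (U1), no $Y_{a_r}$ is free. On the other hand, if $a\in M\models T$ differs from all $a_r$, then $Y_a$ is free. To see this, let $x$ be the standard basis of the second summand of $M\oplus K^{n_A}$, and add the tuples $x\in P^A$ and $(a,x)\in Y^A$. The point $x$ has infinite level, and by Lemma \ref{lem:weak} we obtain an extension of $M$. It embeds into a model of $U^*$, which is an elementary extension of $M$. Since the infinite set $\{a_r:r\in\NN\}$ cannot be defined by one formula in all models, $T$ fails \Hfour{}.

Suppose finally that $T_A$ has a model companion, and work in one of its models. Consider the pp-subspace
$$
\Gamma:=\{x\in\VV^{n_A}:(\alpha\lambda)\cdot x=\alpha(\lambda\cdot x)\text{ for all }\alpha\in A\text{ and }\lambda\in K^{n_A}\}.
$$
In the $A$-module $\VV\oplus A^{3d}$, the standard basis of $K^{n_A}=A^{3d}$ satisfies these equations, and no non-zero $\lambda$ vanishes on it. As $\VV$ is an existentially closed $A$-module, $\Gamma$ is free by Lemma \ref{lem:pp}(ii). By (U2), no point of colour $A$ and finite level lies in $\Gamma$. So $Y_{a_r}\cap\Gamma=\varnothing$ for all $r$. By compactness, some elementary extension contains an element $a$, different from all $a_r$, with $Y_a\cap\Gamma=\varnothing$. But $Y_a$ is free, which contradicts Theorem \ref{thm:ec}(i). Hence $\Dd(T)=\Dd$.
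\end{proof}

\subsection{Consequences}

We can now say exactly for which kernel configurations \Hfour{} is necessary.

\begin{corollary}
For a field $K$ and a non-trivial kernel configuration $C$, the following are equivalent:
\begin{enumerate}[(i)]
\item every $T$ for which $T^C_\theta$ has a model companion satisfies \Hfour{};
\item $K$ is finite or $C$ is not irreducible.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm:A} shows that (ii) implies (i). If $K$ is infinite and $C$ is given by an irreducible $f$, apply Theorem \ref{thm:spectrum} to the class of algebras that embed into $K[X]/(f)$.
\end{proof}

\begin{example}
Let $K=\QQ$, and let $\Pi$ be any set of primes. Apply Theorem \ref{thm:spectrum} to the copies of $\QQ$ and of $\QQ(\sqrt p)$ for $p\in\Pi$. We obtain a complete theory $T$ such that, for a prime $p$, the expansion of $T$ by an endomorphism with $\theta^2=p$ has a model companion if and only if $p\in\Pi$. Over this $T$, neither an unconstrained endomorphism nor a subspace has a model companion.
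\end{example}

\noindent By Theorem \ref{thm:exchange}, a theory that fails \Hfour{} and has some $D\neq K$ in $\Dd(T)$ cannot have the exchange property. We do not know whether dividing lines from classification theory exclude this behaviour as well.

\begin{question}
Is there a stable theory $T$ that fails \Hfour{} such that $T_D$ has a model companion for some division algebra $D\neq K$?
\end{question}

\end{document}
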